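# A short proof of Yang's theorem on the twisted Levi strata of Moy–Prasad quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** David Yang stratified each Moy–Prasad quotient of a tame reductive group over $k((t))$ by conjugacy classes of twisted Levi subgroups, and described each stratum as a quotient stack. We give a short proof of his theorem under the same hypotheses. In suitable coordinates, the map sending $v$ to the generalized kernel of $\operatorname{ad}v$ is an equivariant morphism from the stratum to a disjoint union of homogeneous spaces. The theorem is the description of its fibres.

## 1. Introduction

The theorem stated in §3 is the main result of Yang [Y, Theorem 3.19]. To my knowledge, his is the only previous proof. It has four parts:

1. an analysis of the strata using the Kostant section and the invariant theory of Vinberg and Levy;
2. an existence and uniqueness theorem for distinguished semisimple lifts;
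3. bijectivity, first on semisimple points and then on all points;
4. étaleness, including a separate analysis of a scheme-theoretic fibre product.

**What is new** is the proof. It needs no Kostant section, Vinberg–Levy theory, uniqueness of lifts, or étaleness argument, and it uses no result of [Y]. It covers non-split groups, every point $x$ of the building, every real depth $r$, and every characteristic allowed in [Y].

Yang works with a grading on a Lie algebra. We instead write the whole, possibly disconnected, group acting on the Moy–Prasad quotient as the fixed group $H^\theta$ of an automorphism of a reductive $k$-group (Step 1). The twisted Levi subgroups in the theorem then become $\theta$-stable Levi subgroups of $H$ (Step 2). The stratum of $v$ is read off from the centralizer of its semisimple part (Step 3). A morphism to a Grassmannian finishes the proof (Step 4). Local closedness of the strata and finiteness of the indexing set come out along the way.

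Several ingredients have precedents. The change of coordinates in Step 1 is that of Reeder and Yu [RY, §4] for rational points; see also [F]. Partitioning a Lie algebra by centralizers of semisimple parts goes back to Borho–Kraft and Lusztig; see [G], and see [CES] for the graded case in characteristic zero. The tangent space argument in Step 4 is Richardson's [R].

## 2. Notation and standard facts

Let $k$ be algebraically closed and $F=k((t))$. Call a positive integer *tame* if it is invertible in $k$. For tame $e$, put $F_e=k((t^{1/e}))$. Valuations are normalized by $\operatorname{val}t=1$. Fix a topological generator $\tau$ of $\operatorname{Gal}(\bigcup F_e/F)$.

Throughout, $G$ is a connected reductive $F$-group that splits over some $F_n$ with $n$ tame, and whose absolute Weyl group $W$ has tame order. These are the hypotheses of [Y]. Put
$$m=n|W|.$$
Every maximal $F$-torus of $G$ splits over $F_m$, since over $F_n$ the Galois group acts on its characters through $W$. Hence so does every *twisted Levi subgroup*, that is, every $F$-subgroup that becomes a Levi subgroup over $\overline F$.

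We use the following standard facts.

**Forms.** We have $H^1(F,M)=1$ for every connected reductive $M$ (Steinberg; see [BS, §8.6]). In particular $G$ is quasi-split. So there are a pinned reductive $k$-group $H$ with maximal torus $T$, a pinned automorphism $\sigma$ with $\sigma^n=1$, and an identification $G_{F_n}=H_{F_n}$ under which $\tau$ acts as $\sigma\otimes\tau$.

**Fixed points.** If $\theta$ is an automorphism of tame order of a smooth affine $k$-group $J$, then $J^\theta$ is smooth with Lie algebra $(\operatorname{Lie}J)^\theta$ [CGP, A.8.10].

**Lie algebras** ([St], [J, §7], [Bo, V.5]). Write $v=v_s+v_n$ for the Jordan decomposition. Since $|W|$ is tame, the following hold over $k$ and over $\overline F$.

- **(L1)** The centralizer $Z_H(v_s)$ is a Levi subgroup with Lie algebra $\ker\operatorname{ad}v_s$. For a Levi subgroup $L$, the algebra $\mathfrak l$ is its own normalizer in $\mathfrak h$. Its centre $\mathfrak z(\mathfrak l)$ is the Lie algebra of the maximal central torus of $L$, and $\mathfrak l=\mathfrak z(\mathfrak l)\oplus\operatorname{Lie}L_{\rm der}$.
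- **(L2)** The ring $k[\mathfrak h]^H$ is generated by homogeneous elements whose degrees divide $|W|$. Two elements of $\mathfrak h$ have the same invariants if and only if their semisimple parts are conjugate.

**Buildings** ([KP], [P], [A, §1], [Yu, §§1–2]). All buildings are extended. Write $G_x$ for the full stabilizer of $x$ in $G(F)$, $G_{x,0+}$ for the pro-unipotent radical of the parahoric, and $\mathfrak g_{x,r}$ for the Moy–Prasad lattices. In [Y] these are $G^x$, $K_{x,0+}$ and $\mathfrak k_{x,r}$.

Let $e$ be a tame multiple of $m$. Put
$$E=F_e,\qquad u=t^{1/e},\qquad \mathcal O=k[[u]],\qquad \Gamma=\operatorname{Gal}(E/F),\qquad K=\ker\big(H(\mathcal O)\to H(k)\big).$$

- **(B1)** We have $\mathcal B(G)=\mathcal B(G_E)^\Gamma$. The objects $G_x$, $G_{x,0+}$, $\mathfrak g_{x,r}$ and $\mathfrak g_{x,r+}$ are the $\Gamma$-fixed points of their analogues over $E$. Let $\mathcal A=X_*(T)\otimes\mathbb R$ be the apartment of $T_E$. Every point of $\mathcal B(G)$ is $G(F)$-conjugate to a point of $\mathcal A^\sigma$.
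- **(B2)** The group $N_H(T)(E)$ acts on $\mathcal A$ through $W\ltimes\frac1eX_*(T)$. The stabilizer of $x\in\mathcal A$ in $H(E)$ is generated by its parahoric and its stabilizer in $N_H(T)(E)$. It acts transitively on the apartments containing $x$. The $\alpha$-weight space of $\mathfrak h(E)_{x,r}$ is defined by $\operatorname{val}\ge r-\alpha(x)$, including for $\alpha=0$. At the origin, the stabilizer is $H(\mathcal O)$ and its pro-unipotent radical is $K$.
- **(B3)** For a twisted Levi subgroup $M$, a point of $\mathcal B(G)$ lies in $\mathcal B(M)$ if and only if it lies in the apartment of a split maximal torus of $M_E$. At such a point, the Lie algebra filtrations for $M$ and $M_{\rm der}$, and the group $M_{x,0+}$, are obtained from those for $G$ by intersection.

## 3. The theorem

Fix $x\in\mathcal B(G)$ and $r\in\mathbb R$. Stabilizers are regarded as reduced subgroup schemes of the loop group. Thus the algebraic $k$-group $\overline G=G_x/G_{x,0+}$ acts on
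$$V=\mathfrak g_{x,r}/\mathfrak g_{x,r+}.$$
We recall Yang's definitions.

**The map $q$.** An isomorphism $G_E\cong H_E$ makes $k[\mathfrak h]^H$ a subring of $E[\mathfrak g]^G$. This subring is independent of the isomorphism, because every automorphism of $H_{\overline F}$ is the product of an inner one and one defined over $k$. For $v\in V$ with lift $X\in\mathfrak g_{x,r}$, define $q(v)\in(\mathfrak g/\!/G)(F)$ by
$$f(q(v))=\text{the term of degree } rj \text{ in } t \text{ of the series } f(X),\tag{1}$$
for all $f\in k[\mathfrak h]^H$ homogeneous of degree $j$. This is the map $q_{x,r}$ of [Y].

To see that (1) makes sense, take $x\in\mathcal A$ and write $f$ in $T$-weight coordinates. Each monomial has weight zero. By (B2), its value at $X$ has valuation at least $rj$, and its term of degree $rj$ depends only on $v$. So (1) is multiplicative in $f$ and defines an $E$-point. This point is $F$-rational because $\Gamma$ fixes $X$ and preserves both degrees and the subring $k[\mathfrak h]^H$.

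**The strata.** For a twisted Levi subgroup $G_0$, let $V^{=G_0}$ be the set of $v$ such that $q(v)$ is nonzero and is the image of a semisimple element of $\mathfrak g(F)$ whose centralizer is $G(F)$-conjugate to $G_0$.

The choice of semisimple element does not matter. By (L1) and (L2), the transporter between two choices is a torsor under a connected reductive group, so it has an $F$-point.

**The generic loci.** Let $\mathcal M_x$ be the set of twisted Levi subgroups $M$ with $x\in\mathcal B(M)$. For $M\in\mathcal M_x$, put
$$\overline N_M=\big(N_G(M)(F)\cap G_x\big)/M_{x,0+}.$$
Let $Z$ be the maximal central torus of $M$. Then $\mathfrak z(F)\subset X_*(Z)\otimes F_m$, so we may speak of its elements that are homogeneous of degree $r$ in $t$. Let $V_M^{\rm gen}\subset\mathfrak m_{x,r}/\mathfrak m_{x,r+}\subset V$ be the set of sums $\bar\gamma+\nu$, where

- $\bar\gamma$ is the class of a nonzero $\gamma\in\mathfrak z(F)$ that is homogeneous of degree $r$ and has $Z_G(\gamma)=M$;
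- $\nu$ lies in the depth $r$ quotient for $M_{\rm der}$, and the map $q$ for $M_{\rm der}$ sends $\nu$ to $0$.

This is the locus $(\mathfrak k^M_{x,r}/\mathfrak k^M_{x,r+})^{=M,\rm gen}$ of [Y]. The condition $\gamma\ne0$ is automatic unless $M=G$. As in [Y], these loci are regarded as varieties, with the reduced structure.

**Theorem (Yang).** *Let $G_0$ be a twisted Levi subgroup. Let $S$ be a set of representatives for the $G_x$-conjugacy classes of those $M\in\mathcal M_x$ that are $G(F)$-conjugate to $G_0$. Then $V^{=G_0}$ and the $V_M^{\rm gen}$ are locally closed in $V$, and the action map*
$$\coprod_{M\in S}\overline G\times^{\overline N_M}V_M^{\rm gen}\longrightarrow V^{=G_0}\tag{2}$$
*is an isomorphism of varieties. Equivalently,*
$$\coprod_{M\in S}\big[V_M^{\rm gen}/\overline N_M\big]\longrightarrow\big[V^{=G_0}/\overline G\big]$$
*is an isomorphism of Artin stacks.*

## 4. Proof

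Suppose first that $r\notin\frac1m\mathbb Z$. If $f$ is a generator of degree $j$ as in (L2), then $f(X)\in F_n$ and $rj\notin\frac1n\mathbb Z$. Hence $q=0$. Also, no $X_*(Z)\otimes F_m$ has a nonzero element of degree $r$. So both sides of (2) are empty.

From now on, $r\in\frac1m\mathbb Z$.

### Step 1. Moving $x$ to the origin

By (B3), the theorem depends on $x$ only through the data
$$G_x,\qquad G_{x,0+},\qquad \mathfrak g_{x,r},\qquad \mathfrak g_{x,r+},\qquad \mathcal M_x.\tag{3}$$

**Lemma 1.** *After replacing $x$ by a point with the same data (3), there are a tame multiple $e$ of $m$, an automorphism $\theta$ of $H$ with $\theta^e=1$, and an identification $G_E=H_E$ under which $x$ is the origin and $\tau$ acts as $\theta\otimes\tau$.*

*Proof.* We may assume $x\in\mathcal A^\sigma$. The group $\widetilde W=\langle W,\sigma\rangle\ltimes\frac1mX_*(T)$ acts properly discontinuously on $\mathcal A$. The stabilizer $\Delta$ of $x$ embeds in $\langle W,\sigma\rangle$, so its order divides $m$.

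Choose a point near $x$ whose coordinates are rational with tame denominators, and let $x'$ be the average of its $\Delta$-translates. Then $x'$ is near $x$, has tame denominators, and is fixed by $\Delta$, in particular by $\sigma$. If it is near enough, its stabilizer in $\widetilde W$ is exactly $\Delta$.

Work over $F_m$. The reflection in any wall through $x$ lies in $\Delta$, so that wall contains $x'$. As $x'$ is near $x$, the two points lie in the same facet. They therefore have the same parahoric subgroup and pro-unipotent radical, and they lie in the same apartments. They have the same lattices at depths $r$ and $r+$, since these are $t^r$ times the lattices at depths $0$ and $0+$. By (B2) they also have the same stabilizer in $H(F_m)$. By (B1) and (B3), they have the same data (3).

We may thus assume $x=\lambda/e$, with $\lambda\in X_*(T)^\sigma$ and $e$ a tame multiple of $m$. The element $\lambda(u)$ moves $x$ to the origin. Compose the identification $G_E=H_E$ with conjugation by $\lambda(u)$. If $\tau(u)=\zeta u$, then $\tau$ now acts as $\theta\otimes\tau$, where
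$$\theta=\operatorname{Ad}(\lambda(\zeta))^{-1}\circ\sigma.$$
The two factors commute, so $\theta^e=1$. ∎

We use these coordinates from now on. By (B1) and (B2),
$$G_x=H(\mathcal O)^\Gamma,\qquad G_{x,0+}=K^\Gamma,\qquad \mathfrak g_{x,r}=(t^r\mathfrak h(\mathcal O))^\Gamma,\qquad \mathfrak g_{x,r+}=(ut^r\mathfrak h(\mathcal O))^\Gamma.$$
The decomposition $H(\mathcal O)=H\ltimes K$ is a $\Gamma$-equivariant decomposition of group schemes over $k$, and $H^\theta$ is smooth. Taking leading coefficients therefore gives identifications
$$\overline G=H^\theta,\qquad V=\{v\in\mathfrak h: t^rv\in\mathfrak g(F)\}=\{v\in\mathfrak h:\theta v=\zeta^{-er}v\},$$
under which $\overline G$ acts by the adjoint action.

### Step 2. The twisted Levi subgroups

If $L$ is a $\theta$-stable Levi subgroup of $H$, then $L_E$ descends to a twisted Levi subgroup $M_L$ of $G$. The group $L$ contains an $H(k)$-conjugate of $T$, and the apartment of that torus contains the origin. So $M_L\in\mathcal M_x$.

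Put $K_L=K\cap L(E)$. Since $N_H(L)$ is closed in $H$ and has identity component $L$, we have
$$N_H(L)(E)\cap H(\mathcal O)=N_H(L)\ltimes K_L.\tag{4}$$
Taking $\Gamma$-fixed points gives
$$\overline N_{M_L}=N_H(L)^\theta.\tag{5}$$

**Lemma 2.** *The map $L\mapsto M_L$ induces a bijection from the $H^\theta$-conjugacy classes of $\theta$-stable Levi subgroups of $H$ to the $G_x$-conjugacy classes in $\mathcal M_x$.*

*Proof.* For $M\in\mathcal M_x$, let $\rho(M)\subset\mathfrak h$ be the reduction modulo $u$ of $\mathfrak m(E)\cap\mathfrak h(\mathcal O)$. It is $\theta$-stable, because $\mathfrak m(E)$ is $\Gamma$-stable. The map $\rho$ is equivariant for $G_x\to H^\theta$, and $\rho(M_L)=\mathfrak l$. By (L1), $\mathfrak l$ determines $L$ as the identity component of its stabilizer. This proves injectivity.

Let $M\in\mathcal M_x$. By (B2) and (B3), $M_E$ contains an $H(\mathcal O)$-conjugate of $T_E$. Levi subgroups containing $T_E$ are determined by their roots, so they are defined over $k$. Since $H(\mathcal O)=K\cdot H(k)$, it follows that
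$$M_E=gL_Eg^{-1}$$
for some $g\in K$ and some Levi subgroup $L\subset H$. Then $\mathfrak l=\rho(M)$, so $L$ is $\theta$-stable.

Both $M_E$ and $L_E$ are now $\Gamma$-stable. So the cocycle $\delta\mapsto g^{-1}\delta(g)$ normalizes $L_E$, and by (4) it takes values in $K_L$. The group $K_L$ is complete for its congruence filtration, whose graded pieces are $k$-vector spaces. As $|\Gamma|$ is invertible in $k$, this gives $H^1(\Gamma,K_L)=1$. After multiplying $g$ on the right by an element of $K_L$, we therefore have $g\in K^\Gamma\subset G_x$ and $M=gM_Lg^{-1}$. ∎

### Step 3. The strata

Since $V$ is an eigenspace of $\theta$, it contains the semisimple and nilpotent parts of its elements. For $v\in V$, the Levi subgroup
$$L(v)=Z_H(v_s)$$
is $\theta$-stable, because $\theta$ rescales $v_s$.

**Lemma 3.** *We have*
$$V^{=G_0}=\{v\in V: v_s\neq0\text{ and } M_{L(v)}\text{ is }G(F)\text{-conjugate to }G_0\}.$$
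*For every $\theta$-stable Levi subgroup $L$, we have*
$$V_{M_L}^{\rm gen}=\{v\in V: v_s\ne0\text{ and } L(v)=L\}.$$

*Proof.* Use the lift $X=t^rv$ in (1). For $f$ homogeneous of degree $j$,
$$f(q(v))=t^{rj}f(v)=f(t^rv_s).$$
So $q(v)$ is the image of the semisimple element $t^rv_s\in\mathfrak g(F)$, whose centralizer is $M_{L(v)}$. By (L2), $q(v)=0$ if and only if $v_s=0$. This proves the first formula.

The same computation applies to the derived group of $M_L$. So $V_{M_L}^{\rm gen}$ consists of the sums $z+\nu$, where $z\in\mathfrak z(\mathfrak l)\cap V$ is nonzero with $Z_H(z)=L$, and $\nu\in\operatorname{Lie}(L_{\rm der})\cap V$ is nilpotent. Such a sum is a Jordan decomposition, so $L(z+\nu)=L$.

Conversely, suppose $v_s\neq 0$ and $L(v)=L$. Then $v_s\in\mathfrak z(\mathfrak l)$, and $v_n$ is a nilpotent element of $\mathfrak l$. It lies in $\operatorname{Lie}L_{\rm der}$ because $L/L_{\rm der}$ is a torus. So $v=v_s+v_n$ is such a sum. ∎

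### Step 4. The map to the Grassmannian

Put $d=\dim G_0$. Identify each $d$-dimensional Levi subgroup of $H$ with its Lie algebra, and let $\mathcal L\subset\operatorname{Gr}_d(\mathfrak h)$ be the resulting set.

By (L1), the stabilizer scheme of $\mathfrak l$ has Lie algebra $\mathfrak l$. It contains $L$, so it is smooth and equals $N_H(L)$. Thus $\mathcal L$ is a finite union of orbits $H/N_H(L)$. These all have the same dimension, so none meets the closure of another. Hence $\mathcal L$ is a smooth locally closed subvariety, with tangent space $\mathfrak h/\mathfrak l$ at $L$.

Since $\theta$ has tame order, the tangent space at $L$ of the fixed-point scheme $\mathcal L^\theta$ is
$$(\mathfrak h/\mathfrak l)^\theta=\mathfrak h^\theta/\mathfrak l^\theta.$$
This is also the tangent space of the smooth orbit $H^\theta/N_H(L)^\theta\subset\mathcal L^\theta$. So every $H^\theta$-orbit is an open subscheme, and
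$$\mathcal L^\theta=\coprod_L H^\theta/N_H(L)^\theta.\tag{6}$$
Here $L$ runs over a set of orbit representatives, which is finite because $\mathcal L^\theta$ is of finite type.

Now observe that
$$\operatorname{Lie}L(v)=\ker\operatorname{ad}v_s=\ker\big((\operatorname{ad}v)^{\dim\mathfrak h}\big).$$
The set $Y=\{v\in V:v_s\ne0,\ \dim L(v)=d\}$ is therefore cut out of the complement of the nilpotent cone by a rank condition. So it is locally closed; give it the reduced structure. On a reduced scheme, the kernel of a matrix of constant rank is a subbundle. Hence
$$\varphi:Y\longrightarrow\mathcal L^\theta,\qquad v\longmapsto L(v),$$
is an $H^\theta$-equivariant **morphism**.

Let $Y_L$ be the preimage of the orbit of $L$ in (6), which is open and closed in $Y$. Let $\varphi^{-1}(L)$ be the scheme-theoretic fibre. The pullback of $Y_L$ along the torsor $H^\theta\to H^\theta/N_H(L)^\theta$ is $H^\theta\times\varphi^{-1}(L)$, via $(h,v)\mapsto(h,hv)$. Therefore the action map is an isomorphism
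$$H^\theta\times^{N_H(L)^\theta}\varphi^{-1}(L)\xrightarrow{\ \sim\ }Y_L.$$
Moreover, $H^\theta\times\varphi^{-1}(L)$ is smooth over the reduced scheme $Y_L$, so $\varphi^{-1}(L)$ is reduced. By Lemma 3 it is the variety $V_{M_L}^{\rm gen}$. Using (5), we obtain
$$\overline G\times^{\overline N_{M_L}}V_{M_L}^{\rm gen}\xrightarrow{\ \sim\ }Y_L.\tag{7}$$

By Lemma 3, $V^{=G_0}$ is the disjoint union of those $Y_L$ for which $M_L$ is $G(F)$-conjugate to $G_0$. In particular it is locally closed. By Lemma 2, these $M_L$ form a set of representatives $S$, and the theorem does not depend on which representatives are chosen. The disjoint union of the corresponding isomorphisms (7) is (2). Dividing by $\overline G$ gives the isomorphism of stacks. ∎

**Example.** Let $G=\mathrm{SL}_2$, $x=\alpha^\vee/4$ and $r=1/2$. Then $\theta$ is conjugation by $\operatorname{diag}(i,-i)$, the group $H^\theta$ is $T$, and $V$ consists of the antidiagonal matrices, with entries $(a,b)$. The only nonempty $V^{=G_0}$ is $\{ab\neq0\}$, and $\varphi(a,b)=[a:b]$. The theorem reads
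$$\{ab\ne0\}\cong T\times^{\mu_4}\{(c,c):c\neq0\}.$$

## References

- **[A]** J. D. Adler, *Refined anisotropic K-types and supercuspidal representations*, Pacific J. Math. 185 (1998), 1–32.
- **[Bo]** N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI, Hermann, 1968.
- **[BS]** A. Borel and T. A. Springer, *Rationality properties of linear algebraic groups II*, Tôhoku Math. J. 20 (1968), 443–497.
- **[CES]** G. Carnovale, F. Esposito and A. Santi, *On Jordan classes for Vinberg's θ-groups*, arXiv:2007.02173.
- **[CGP]** B. Conrad, O. Gabber and G. Prasad, *Pseudo-reductive groups*, 2nd ed., Cambridge University Press, 2015.
- **[F]** J. Fintzen, *On the Moy–Prasad filtration*, J. Eur. Math. Soc. 23 (2021), 4009–4063.
- **[G]** S. Gunningham, *Generalized Springer theory for D-modules on a reductive Lie algebra*, arXiv:1510.02452.
- **[J]** J. C. Jantzen, *Nilpotent orbits in representation theory*, in *Lie Theory*, Progr. Math. 228, Birkhäuser, 2004, 1–211.
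- **[KP]** T. Kaletha and G. Prasad, *Bruhat–Tits theory: a new approach*, Cambridge University Press, 2023.
- **[P]** G. Prasad, *Galois-fixed points in the Bruhat–Tits building of a reductive group*, Bull. Soc. Math. France 129 (2001), 169–174.
- **[R]** R. W. Richardson, *Conjugacy classes in Lie algebras and algebraic groups*, Ann. of Math. 86 (1967), 1–15.
- **[RY]** M. Reeder and J.-K. Yu, *Epipelagic representations and invariant theory*, J. Amer. Math. Soc. 27 (2014), 437–477.
- **[St]** R. Steinberg, *Torsion in reductive groups*, Adv. Math. 15 (1975), 63–92.
- **[Y]** D. Yang, *On Moy–Prasad quotients over Laurent series fields*, arXiv:2603.12623 (2026).
- **[Yu]** J.-K. Yu, *Construction of tame supercuspidal representations*, J. Amer. Math. Soc. 14 (2001), 579–622.
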